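\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Resonances and the geometric displacement of wavepacket revivals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The displacement of a revived wavepacket by Hannay's angle is extended to integrable systems with any number of degrees of freedom, where an adiabatic cycle typically passes through a dense set of resonances. It is proved that Berry's phases describe the packet with an error of order $1/(\hbar\sqrt T)$, where $T$ is the duration of the cycle, and that this order is optimal. The threshold for the effect is thus $T\sim\hbar^{-2}$, although $T\sim\hbar^{-1}$ suffices in one degree of freedom. At the threshold each resonance acts as a Wannier--Stark scattering matrix, and the mean amplitude of the displaced revival is an explicit product over resonances. A Rydberg atom in a reversing magnetic field serves as an example.
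\end{abstract}

\maketitle

A wavepacket launched on a stable periodic orbit first spreads and then, much later, reassembles. Suppose that in the meantime some parameters of the Hamiltonian are carried slowly around a closed loop. Jarzynski \cite{jar} showed that Berry's phases \cite{berry} then shift the revived packet along the orbit by Hannay's angle \cite{hannay}. His analysis is for one degree of freedom, and it assumes that the quantal adiabatic theorem holds when the cycle lasts one revival time, $T\sim1/\hbar$. (The classical scales of action and time are set to one throughout.) Later work on the effect, concerning open paths \cite{pati} and the control of revivals \cite{sesh}, also takes adiabaticity as given. Revivals occur in integrable systems with several degrees of freedom as well \cite{multi}, so one expects the displacement to carry over. There is an obstacle, however. As the parameters change, the classical frequencies pass through resonances, typically a dense set of them, and at each resonance neighboring levels cross. This paper determines how slow the cycle must be for the effect to survive.

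I consider an integrable system with $d$ degrees of freedom whose parameters complete a loop in time $T$. The outcome is controlled by
\begin{equation}
\mu=\frac1{\hbar\sqrt T}.
\end{equation}
I first prove that the exact state differs from the one predicted by Berry's phases by $O(\mu)$, with all resonances included. Revivals displaced by the $d$ Hannay angles therefore occur for $T\gg\hbar^{-2}$. I then find the limiting evolution at fixed $\mu$. Each resonance scatters the quantum numbers in the way that a tilted periodic potential scatters a particle. The unscattered part of the packet still revives at Hannay's position, with an amplitude given by a product over the resonances. This law shows that the bound $O(\mu)$ cannot be improved. For loops that meet no resonance I prove the effect already at $T\sim1/\hbar$. The paper closes with a three-dimensional example in which Berry's prediction fails throughout $1\ll T\ll\hbar^{-2}$.

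Several ingredients are known. At fixed $\hbar$, a level crossing causes transitions of amplitude $T^{-1/2}$, and adiabatic theorems exist for infinitely many crossings \cite{bf}. These results do not follow the dependence on $\hbar$, which matters because the adiabatic and semiclassical limits need not commute \cite{limits}. Classically, passage through a resonance is governed by a pendulum with a constant torque, and typically changes the actions by $O(T^{-1/2})$ \cite{akn}; $\mu$ is this change measured in quanta. Kuksin and Neishtadt \cite{kn} pointed out that such resonances should affect quantal adiabaticity, and made conjectures for $\hbar\to0$ at fixed $T$. A single quantal resonance has been studied in chirped oscillators \cite{chirp}, and the scattering matrix of a tilted lattice is familiar \cite{gkk}. What is new here, to my knowledge, is the bound uniform in $\hbar$ across a dense set of resonances, together with the limit law that makes it sharp.

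Let us fix the setting. Write $s=t/T\in[0,1]$, let a dot denote $\partial_s$, and let $\hat H(s)$, with $\hat H(1)=\hat H(0)$, generate a unitary evolution. The packet lies near a torus with actions $I_0$. Its quantum numbers $n\in\mathbb Z^d$ are centered on $\bar n$, where $\hbar\bar n=I_0+O(\hbar)$, and $\Delta n=n-\bar n$. I assume that for $\hbar n$ in a fixed neighborhood of $I_0$ there are orthonormal eigenstates $u_n(s)$, smooth in $s$, with $u_n(1)=u_n(0)$ and
\begin{equation}
\label{eq:hyp}
\hat Hu_n=h(\hbar n,s)\,u_n,\qquad
-i\hbar\dot u_n=\sum_{|k|\le\hbar^{-1/2}}A_k(\hbar n+\tfrac12\hbar k,s)\,u_{n+k}+O(\hbar^\infty).
\end{equation}
Here $h$ is real and $A_{-k}=A_k^*$. Every derivative of $h$ is bounded, and every derivative of $A_k$ decays faster than any power of $|k|$, uniformly in $\hbar$. Both functions differ from their classical limits by $O(\hbar)$, together with their derivatives.

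Eq.~\ref{eq:hyp} expresses torus quantization and the usual correspondence between matrix elements and Fourier coefficients; for a general system I take it as the definition of integrability. It holds, for instance, for free motion on a torus whose flat metric $g(s)$ is pulled back by a loop of diffeomorphisms. In that case $h=\frac12I\cdot g^{-1}I$ and $A_k=X_k(s)\cdot I$, where $X_k$ are the Fourier coefficients of the generating vector field.

Let $\omega(s)$ be the classical frequency vector at $I_0$. Let $\Lambda\subset\mathbb Z^d$ be a lattice containing every $k$ with $A_k\not\equiv0$. Resonances $k\cdot\omega=0$ are allowed, but they must be crossed at a nonzero rate: for some $c,\nu>0$,
\begin{equation}
\label{eq:nd}
|k\cdot\omega(s)|+|k\cdot\dot\omega(s)|\ge c|k|^{-\nu}
\qquad(0\ne k\in\Lambda,\ \ 0\le s\le1).
\end{equation}
(This holds with $\nu=2d$ after almost every constant shift of the curve $\omega(s)$. Indeed, the values that a $C^2$ function takes where its slope is below $\delta$ can be covered by $O(\delta^{-1/2})$ intervals of length $O(\delta)$. Apply this to $k\cdot\omega/|k|$ with $\delta=c|k|^{-2d-1}$ and sum over $k$. The excluded shifts in a unit ball have measure $O(\sqrt c)$.)

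It helps to recall first what Berry's phases predict. For a normalized initial state $\psi_0=\sum_na_nu_n(0)$, the prediction is
\begin{equation}
\label{eq:psiB}
\psi_B=\sum_ne^{-i\Phi_n(1)}a_nu_n(0),\qquad
\Phi_n(s)=\frac1\hbar\int_0^s(Th+A_0)(\hbar n,s')\,ds'.
\end{equation}
The term in $h$ is the dynamical phase, and Berry's phase is $\gamma_n=-\hbar^{-1}\int_0^1A_0\,ds$. For a packet confined to $|\Delta n|\le\ell$, with $\ell\ge1$,
\begin{equation}
\gamma_n=\gamma_{\bar n}-\Delta n\cdot\Delta\theta_H+O(\hbar\ell^2),\qquad
\Delta\theta_H=\int_0^1\partial_IA_0(I_0,s)\,ds,
\end{equation}
where $\Delta\theta_H$ is the vector of Hannay angles. Factors $e^{-i\Delta n\cdot\Delta\theta}$ translate a packet by $\Delta\theta$ in the angle variables \cite{jar}. Call $T$ a revival time if, on the support of the packet, the dynamical phases equal a constant plus $\Delta n\cdot\Delta\theta_D$, modulo $2\pi$ and within a tolerance $\delta$. Then, up to an overall phase and an error $\delta+O(\hbar\ell^2)$, $\psi_B$ is the initial packet translated by
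\begin{equation}
\label{eq:shift}
\Delta\theta=\Delta\theta_D+\Delta\theta_H .
\end{equation}
Revival times exist on every time scale. If the packet occupies $Q$ levels and $T_0$ is arbitrary, Dirichlet's approximation theorem gives a positive integer $M\le\lceil2\pi/\delta\rceil^Q$ such that $MT_0$ is a revival time (this is the recurrence argument of Ref.~\cite{bl}). The question, then, is whether the exact final state $\psi(T)$ is close to $\psi_B$.

The first result is the following. \emph{Assume Eqs.~\ref{eq:hyp} and \ref{eq:nd}, and fix $0<\alpha<1$. For every normalized packet supported in $|\Delta n|\le N\equiv\hbar^{-\alpha}$, and every $T$,}
\begin{equation}
\label{eq:bound}
\|\psi(T)-\psi_B\|\le\frac{C}{\hbar\sqrt T}+O(\hbar^\infty),
\end{equation}
\emph{with constants independent of $\hbar$, $T$ and the packet.}

To prove this, I pass to an equation on all of $\mathbb Z^d$. We may suppose $T\gtrsim1/\hbar$, since otherwise Eq.~\ref{eq:bound} is trivial. Multiply the $A_k$ by a fixed cutoff equal to one near $I_0$. Discard the harmonics with $|k|>\hbar^{-\eta}$, where $0<\eta<\min\{\alpha,\frac12,\frac{1-\alpha}{\nu+1}\}$; their total size is $O(\hbar^\infty)$. Finally, multiply the difference between $h$ and its linear Taylor polynomial at $\hbar\bar n$ by a smooth cutoff, equal to one for $|\Delta n|\le4N$ and to zero for $|\Delta n|\ge5N$. The second $I$-derivatives of $h$ remain bounded.

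With these changes, define for all real $n$
\begin{equation}
\Omega_k(n,s)=T^{-1}\partial_s(\Phi_{n+k}-\Phi_n),\qquad x_k=\sqrt T\,\Omega_k .
\end{equation}
Then $\Omega_k=k\cdot\omega+O(|k|\hbar N)$, and this relation may be differentiated in $s$. Also $|\partial_n\Omega_k|\le C\hbar|k|$. By the choice of $\eta$, every retained $\Omega_k$ satisfies Eq.~\ref{eq:nd} with $c/2$ in place of $c$, uniformly in $n$.

In the moving eigenbasis, with the phases $\Phi_n$ removed, the Schr\"odinger equation becomes
\begin{equation}
\label{eq:V}
i\dot b=Vb,\qquad
V_{n+k,n}=\hbar^{-1}A_k(\hbar n+\tfrac12\hbar k,s)\,e^{i(\Phi_{n+k}-\Phi_n)}\quad(k\ne0),
\end{equation}
with $V_{n,n}=0$. To return to the original problem, take any bounded differentiable curve $b(s)$ in $\ell^2$ and put $\psi[b]=\sum_{|\Delta n|\le3N}e^{-i\Phi_n}b_nu_n$. Insert this in the Schr\"odinger equation and use Eq.~\ref{eq:hyp}. By unitarity, the exact evolution carries $\psi[b](s_1)$ to $\psi[b](s_2)$ with an error at most
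\begin{equation}
\label{eq:transfer}
\int_{s_1}^{s_2}\|i\dot b-Vb\|\,ds
+\frac C\hbar\sup_s\Big(\sum_{|\Delta n|>2N}|b_n|^2\Big)^{1/2}+O(\hbar^\infty).
\end{equation}
The middle term accounts for the coupling across the edge of the box.

Fix $q\ge2/\alpha$. For a time-dependent matrix $X$ I use two norms,
\begin{align}
\|X\|_q&=\sum_k(1+|k|)^q\sup_{n,s}|X_{n+k,n}|,\nonumber\\
\|X\|_q^*&=\sum_k(1+|k|)^q\sup_n\int|X_{n+k,n}|\,ds .
\end{align}
In the second, the time integral is taken before the supremum, because different levels reach a given resonance at different times. The first norm dominates the operator norm and is submultiplicative. Multiplying $X$ on either side by $Y$ increases $\|X\|_q^*$ by at most a factor $\|Y\|_q$, and $\|\int_0^sX\|_q\le\|X\|_q^*$. Hence the $p$th term of the Dyson series generated by $X$ has norm at most $(\|X\|_q^*)^p$. It also obeys the usual bound $\|X\|_q^p/p!$.

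Suppose $b(s)=X(s)a$, with $a$ supported in $|\Delta n|\le N$. The middle term of Eq.~\ref{eq:transfer} is then $O(\hbar^{-1}N^{-q}\|X-1\|_q)$, which is $O(\hbar\|X-1\|_q)$. It will be negligible in every application below.

The matrix $V$ is of order $1/\hbar$, but it can be removed, except near resonances, by a normal-form transformation. Let
\begin{equation}
\label{eq:G}
G_{n+k,n}=-iT^{-1/2}\zeta(x_k)V_{n+k,n},\qquad
\zeta(x)=\frac{x}{1+x^2},\qquad w(x)=\frac1{1+x^2}.
\end{equation}
Since $\zeta$ is odd, $G$ is Hermitian, and $\|G\|_q\le C\mu$. The vector $\tilde b=e^{iG}b$ evolves with the generator
\begin{equation}
\label{eq:Vt}
\tilde V=\int_0^1e^{i\lambda G}\big(V-\dot G+i\lambda[G,V]\big)e^{-i\lambda G}\,d\lambda .
\end{equation}
This identity follows from $\partial_se^{iG}=i\int_0^1e^{i\lambda G}\dot Ge^{i(1-\lambda)G}d\lambda$ and one integration by parts in $\lambda$.

Both terms in Eq.~\ref{eq:Vt} are concentrated near resonances. Let $\kappa_k$ denote any sequence, independent of $\hbar$ and $T$, that decays faster than every power of $|k|$. We have $1-x\zeta=w$, $|\zeta'|\le w$, and $T^{-1/2}|\zeta(x_k)|=|\Omega_k|w(x_k)$. Differentiating Eq.~\ref{eq:G} therefore gives
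\begin{equation}
\label{eq:R}
|(V-\dot G)_{n+k,n}|
=\hbar^{-1}\big|A_kw+iT^{-1/2}\dot A_k\zeta+iA_k\dot\Omega_k\zeta'\big|
\le\hbar^{-1}\kappa_k\,w(x_k(n)).
\end{equation}
Next let $G_k$ and $V_l$ be the parts of $G$ and $V$ that shift $n$ by $k$ and by $l$. The entries of $G_kV_l$ and $V_lG_k$ carry the same phase, $e^{i(\Phi_{n+k+l}-\Phi_n)}$. They differ only in that the arguments of $A_k$ and $A_l$ are shifted by $\hbar l$ and $\hbar k$, and $x_k(n+l)$ is replaced by $x_k(n)$. Since $|\partial_nx_k|\le C\hbar\sqrt T|k|$, we obtain
\begin{equation}
\label{eq:comm}
|[G_k,V_l]_{n+k+l,n}|\le\hbar^{-1}\kappa_k\kappa_l
\Big[w(x_k(n))+\int_0^1w(x_k(n+\xi l))\,d\xi\Big].
\end{equation}

It remains to integrate $w$. Divide $[0,1]$ into $O(|k|^{\nu+1})$ intervals so short that on each of them either $|\Omega_k|$ or $|\dot\Omega_k|$ stays above $c|k|^{-\nu}/8$. In the first case use $w(x)\le1/|2x|$. In the second, take $x_k$ as the variable of integration. Either way the interval contributes $O(|k|^\nu T^{-1/2})$, so
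\begin{equation}
\label{eq:wint}
\sup_n\int_0^1w(x_k)\,ds\le C|k|^{2\nu+1}T^{-1/2}.
\end{equation}
Eqs.~\ref{eq:Vt}--\ref{eq:wint} give $\|\tilde V\|_q^*\le C\mu\,e^{C\mu}$. For small $\mu$ the Dyson series of $\tilde V$ converges, and the propagator of Eq.~\ref{eq:V} is $1+O(\mu)$ in the norm $\|\cdot\|_q$. Eq.~\ref{eq:transfer} now yields Eq.~\ref{eq:bound}. When $\mu$ is not small, Eq.~\ref{eq:bound} holds trivially. This completes the proof, and establishes Eq.~\ref{eq:shift} for the exact state when $T\gg\hbar^{-2}$.

Let us turn to the threshold itself. From now on $\hbar\to0$ while $\mu$ tends to a positive limit, again called $\mu$. The packet has a fixed profile: $a_{\bar n+m}$ is independent of $\hbar$ and is nonzero for only finitely many $m$. I also assume that no nonzero vector of $\Lambda$ is resonant at $s=0$ or $1$, and that no two independent vectors of $\Lambda$ are resonant at the same instant. (This too holds after almost every shift of $\omega$.) At a crossing time $s_r$, the resonant vectors of $\Lambda$ are then the multiples of a single vector $k_r$. To this crossing attach the classical data
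\begin{equation}
v=k_r\cdot\dot\omega\ne0,\qquad
\rho=k_r\cdot(\partial_I^2h)\,k_r,\qquad
f_l=A_{lk_r}\quad(l\ne0),
\end{equation}
all evaluated at $(I_0,s_r)$, and put $f(\vartheta)=\sum_{l\ne0}f_le^{il\vartheta}$.

As will be shown, the amplitudes $y_j$ on the ladder $n+jk_r$ obey, near the crossing,
\begin{equation}
\label{eq:model}
i\partial_\tau y_j=\mu\sum_{l\ne0}f_l\,e^{i(\varphi_j-\varphi_{j-l})}y_{j-l},\qquad
\varphi_j(\tau)=\frac{\rho j^2\tau}{2\mu}+\frac{vj\tau^2}2 .
\end{equation}
Let $W(\tau_2,\tau_1)$ be the propagator of this equation. We need the fact that it has a unitary strong limit $S$ as $\tau_1\to-\infty$ and $\tau_2\to\infty$. For $\rho=0$ the generator is multiplication by $\mu f(\vartheta+v\tau^2/2)$ in the angle representation, so
\begin{equation}
\label{eq:rho0}
S=\exp\Big[-i\mu\int_{-\infty}^\infty f(\vartheta+v\tau^2/2)\,d\tau\Big].
\end{equation}

For $\rho\ne0$ I use two published theorems. Let $H_0=-\partial_x^2+Fx$ on the line, with $F\ne0$, and let $U$ be real, smooth and periodic, with zero mean. Then the wave operators for the pair $(H_0+U,H_0)$ exist and are complete \cite{jensen}, and $H_0+U$ has purely absolutely continuous spectrum \cite{bcdssw}. The wave operators are thus unitary. Apply this to the Wannier--Stark Hamiltonian
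\begin{equation}
-\frac\rho{2\mu}\partial_x^2-\frac{\mu v}\rho\,x+\mu f(x),
\end{equation}
which is a real multiple of such an operator. Its interaction picture conserves the quasimomentum $\xi\in[0,1)$. On the momenta $\xi+j$ it reduces to Eq.~\ref{eq:model}, with time shifted by $\tau_\xi=\rho\xi/(\mu v)$ and up to conjugation by a constant diagonal unitary.

It follows that, for each vector $y$, $W(0,\tau+\tau_\xi)y$ converges in mean square over $\xi$ as $\tau\to\pm\infty$, and that the limiting operators are unitary for almost every $\xi$. Now $W(\tau,\tau+\tau_\xi)y\to y$ uniformly in $\xi$, because each nontrivial term of its Dyson series oscillates ever more rapidly. The shift can therefore be dropped. Thus $W(0,\tau)$ has unitary strong limits $W_\pm$, and $S=W_+^\dagger W_-$.

Write $S_j^{(r)}=\langle j|S|0\rangle$ for the $r$th crossing, so that $\sum_j|S_j^{(r)}|^2=1$. Let $\sigma_n$ be the zero of $k_r\cdot\partial_Ih(\hbar n,s)$ near $s_r$, and define
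\begin{equation}
\label{eq:Shat}
\hat S_r|n\rangle=\sum_jS_j^{(r)}e^{i\Theta_j}|n+jk_r\rangle,\qquad
\Theta_j=\Phi_{n+jk_r}(\sigma_n)-\Phi_n(\sigma_n).
\end{equation}
Number the crossings with $|k_r|\le K$ in temporal order, $r=1,\dots,R$. The subdivision used for Eq.~\ref{eq:wint} shows that $R=O(K^{d+\nu+1})$.

The second result is this. \emph{For every $\varepsilon>0$ and all sufficiently large $K$, the sums in Eq.~\ref{eq:Shat} can be truncated, independently of $\hbar$, so that}
\begin{equation}
\label{eq:product}
\limsup_{\hbar\to0}\big\|\psi(T)-\psi[\hat S_R\cdots\hat S_1a](1)\big\|\le\varepsilon .
\end{equation}
For the proof, surround each of the $R$ crossings by a window $|s-s_r|\le\tau_0/\sqrt T$. This leaves $R+1$ gaps. Below, ``in the limit'' means that first $\hbar\to0$ and then $\tau_0\to\infty$, with $K$ fixed.

Consider a window, and start from $|n\rangle$ with $\Delta n$ fixed. Then $\sigma_n-s_r=O(\hbar)=O(T^{-1/2})$. In the variable $\tau=\sqrt T(s-\sigma_n)$, the window has endpoints $\pm\tau_0+O(1)$. The generator is $T^{-1/2}V$, whose norm $\|\cdot\|_q$ is bounded. The Dyson series, and the sums over harmonics in each of its terms, therefore converge uniformly in $\hbar$, and we may take $\hbar\to0$ term by term.

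A harmonic $k\notin\mathbb Zk_r$ oscillates with frequency $\sqrt T\,k\cdot\omega(s_r)+O(1)$, which diverges. Any term containing it tends to zero, by an integration by parts in the corresponding time variable. In the remaining terms, Taylor's formula gives
\begin{equation}
\partial_\tau(\Phi_{n+jk_r}-\Phi_n)=vj\tau+\frac{\rho j^2}{2\mu}+o(1),
\end{equation}
and so $\Phi_{n+jk_r}-\Phi_n=\Theta_j+\varphi_j(\tau)+o(1)$. These terms sum to the solution of Eq.~\ref{eq:model}, with $b_{n+jk_r}=e^{i\Theta_j}y_j$. In the limit, the window thus acts as $\hat S_r$ on any bounded vector supported in a fixed range of $\Delta n$.

Now consider a gap, which still contains all the resonances of order higher than $K$. Split $G=G^<+G^>$ according as $|k|\le K$ or $|k|>K$. Split $\tilde V=\tilde V^<+\tilde V^>$ correspondingly, using the index $k$ in Eqs.~\ref{eq:R} and \ref{eq:comm} and leaving the factors $e^{\pm i\lambda G}$ whole. Those equations and Eq.~\ref{eq:wint} give
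\begin{equation}
\|G^>\|_q+\|\tilde V^>\|_q^*\le\epsilon_K,\qquad\|\tilde V^<\|_q^*\le C,
\end{equation}
where $\epsilon_K$ decays faster than any power of $K$.

For $|k|\le K$ and bounded $\Delta n$ we have $x_k=\sqrt T\,k\cdot\omega(s)+O(1)$. The zeros of $k\cdot\omega$ are simple and lie at the centers of windows. On the gap, therefore, $|x_k|\gtrsim\tau_0$ and $\hbar^{-1}\int w(x_k)\,ds=O(1/\tau_0)+o(1)$. It follows that each entry of $G^<$ at a fixed position relative to $\bar n$ vanishes in the limit, uniformly on the gap. So does the integral over the gap of the modulus of each such entry of $\tilde V^<$. Here the weighted norms control the tails of the sums in Eq.~\ref{eq:Vt}.

Let $b^0$ be a bounded vector supported in a fixed range of $\Delta n$, and let $\tilde b(s)$ be its evolution across the gap under $\tilde V^>$ alone. For $\epsilon_K\le\frac12$, the Dyson series gives $\|\tilde b-b^0\|\le2\epsilon_K\|b^0\|$. It also bounds $\sum_n(1+|\Delta n|)^q\sup_s|\tilde b_n|$ uniformly. Insert $b=e^{-iG}\tilde b$ in Eq.~\ref{eq:transfer}. The first term there is at most
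\begin{equation}
\sum_n\sup_s|\tilde b_n|\,\sum_k\int_{\rm gap}|\tilde V^<_{n+k,n}|\,ds .
\end{equation}
This vanishes in the limit, since each summand does and the tails in $n$ and $k$ are uniformly small. At either end of the gap, $\|e^{-iG}b^0-b^0\|\le\|Gb^0\|$, which in the limit is at most $\epsilon_K\|b^0\|$. The gap therefore acts as the identity, with a limiting error at most $4\epsilon_K\|b^0\|$. This bound does not depend on the size of the support of $b^0$.

Finally, apply gaps and windows in succession. Truncate each $\hat S_r$ so that the discarded part has norm at most $\varepsilon/2R$. Errors add, because the exact evolution is unitary. The gaps contribute $O((R+1)\epsilon_K)$ in all, which is less than $\varepsilon/2$ for large $K$. This proves Eq.~\ref{eq:product}.

The terms of Eq.~\ref{eq:product} in which jumps occur have phases that rotate with $T$. Indeed $\Theta_j$ is an affine function of $T$, with slope $j\,\Xi_r+O(\hbar)$, where
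\begin{equation}
\Xi_r=\int_0^{s_r}k_r\cdot\omega\,ds .
\end{equation}
Suppose that the $\Xi_r$ belonging to crossings with $f\ne0$ are linearly independent over the integers. (This is generic. Changing the speed along the loop multiplies $ds$ by a positive density. Each of the countably many possible relations is a nontrivial linear condition on that density, because just before the last crossing involved the integrand is a nonzero multiple of $k_r\cdot\omega$.)

Let an overbar denote the average over $T_0\le T\le T_0+D$, where $D\to\infty$ and $\hbar D\to0$. Over such an interval the nonlinear part of the dynamical phases changes by only $O(\hbar D)$, so a revival at $T_0$ persists throughout. In the average, every term with a nonzero sequence of jumps disappears, as does every cross term between two different sequences. Letting $\varepsilon\to0$, we arrive at
\begin{equation}
\label{eq:Z}
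\overline{e^{i\Phi_n(1)}\langle u_n|\psi(T)\rangle}\to Za_n,\qquad
\overline{\langle\psi_B|\psi(T)\rangle}\to Z,\qquad
Z=\prod_rS_0^{(r)},
\end{equation}
and
\begin{equation}
\label{eq:pop}
\overline{|\langle u_m|\psi(T)\rangle|^2}\to
\sum_n|a_n|^2\,{\rm Prob}\Big(n+\sum_rj_rk_r=m\Big).
\end{equation}
Here $r$ runs over all crossings, and the $j_r$ are independent random integers with probabilities $|S_j^{(r)}|^2$. Convergence of the product and of the sum is checked below.

Eqs.~\ref{eq:bound}, \ref{eq:product} and \ref{eq:Z} are the main results of this paper. The factor $Z$ does not depend on $n$. The unscattered part of the packet therefore revives exactly where Eq.~\ref{eq:shift} puts it, and the resonances affect only its amplitude. Eq.~\ref{eq:pop} shows that the loss is a real transfer of population.

To see that Eq.~\ref{eq:bound} is sharp, expand $S$ for small $\mu$. Let $V$ now stand for the generator in Eq.~\ref{eq:model}, and transform it with $G_{j+l,j}=-i\zeta(x_l)V_{j+l,j}$, where $x_l=\partial_\tau(\varphi_{j+l}-\varphi_j)$. As before, $\|G\|_0$ and $\|V-\partial_\tau G\|_0^*$ are $O(\mu)$, the integrals being over all $\tau$. The entries of $[G_l,V_{l'}]$ have modulus
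\[
\mu^2|f_lf_{l'}|\,\big|\zeta(x_l+\rho ll'/\mu)-\zeta(x_l)\big|,
\]
and $\int|\zeta(x+z)-\zeta(x)|\,dx\le C\log(2+|z|)$. Since $G$ tends strongly to zero as $\tau\to\pm\infty$, it follows that $S=1-i\int V\,d\tau+O(\mu^2\log\mu^{-1})$. The entries of $\int V\,d\tau$ are Fresnel integrals of modulus $\mu|f_l|\sqrt{2\pi/|lv|}$.

The constants in these estimates decay faster than any power of $|k_r|$, because the $f_l$ do, while $|\rho|\le C|k_r|^2$ and $1/|v|\le C|k_r|^\nu$. For any fixed $\mu$ the same bounds make $\sum_r|1-S_0^{(r)}|$ finite. Hence the product $Z$ converges absolutely, and almost surely only finitely many $j_r$ are nonzero. Using $1-|S_0|^2=\sum_{j\ne0}|S_j|^2$, we find
\begin{equation}
\label{eq:Tstar}
|Z|^2=1-\frac{T_*}T+O(\mu^3\log\mu^{-1}),\qquad
T_*=\frac{2\pi}{\hbar^2}\sum_{0\ne k\in\Lambda}\ \sum_{s:\,k\cdot\omega(s)=0}
\frac{|A_k(I_0,s)|^2}{|k\cdot\dot\omega(s)|}.
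\end{equation}
The average of $\|\psi(T)-\psi_B\|^2$ tends to $2-2\,{\rm Re}\,Z$, which is at least $1-|Z|^2$. Thus the order $1/(\hbar\sqrt T)$ is attained as soon as one resonance with $A_k\ne0$ is crossed. The time $T_*$ sets the scale that the cycle must exceed.

So far resonances have been allowed. Suppose instead that $|k\cdot\omega|\ge c|k|^{-\nu}$ for all nonzero $k\in\Lambda$ throughout the cycle, and that the motion starts and stops smoothly, so that $A_k=0$ at $s=0,1$. This covers one degree of freedom, and also rigid motions of a system with Diophantine frequencies. \emph{If $\hbar T$ tends to a positive constant, then for packets of fixed profile $\psi(T)-e^{i\chi}\psi_B\to0$, with a phase $\chi$ that does not depend on the packet.}

To see this, take $\zeta(x)=1/x$ in Eq.~\ref{eq:G}. Then $G$ vanishes at both ends of the cycle. The entries of $V-\dot G$ have modulus $(\hbar T)^{-1}|\partial_s(A_k/\Omega_k)|$, and the commutator gains a factor $\hbar$ as in Eq.~\ref{eq:comm}. Hence $\|G\|_q$ and $\|\tilde V\|_q$ are $O(1/\hbar T)$, which is bounded. Once the phase $e^{i(\Phi_{n+k}-\Phi_n)}$ is removed, each entry of $\tilde V$ at fixed $\Delta n$ converges, uniformly in $s$, to a continuous function $B_k(s)$ that is independent of $\Delta n$. In the uniformly convergent Dyson series, every term containing some $k\ne0$ vanishes by the Riemann--Lebesgue lemma. What remains is $e^{i\chi}$, with $\chi=-\int_0^1B_0\,ds$. This supplies the adiabatic theorem assumed in Ref.~\cite{jar}, up to an overall phase; the regime $T\sim1/\hbar$ is also treated in Ref.~\cite{karasev}.

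For a general resonant loop I have proved nothing about $T\ll\hbar^{-2}$, and the conjectures of Ref.~\cite{kn} are not settled here. That range can, however, be worked out for the system proposed in Ref.~\cite{jar} at Nauenberg's suggestion, a Rydberg atom in a weak magnetic field. Neglecting spin and diamagnetism,
\begin{equation}
\hat H(s)=\hat H_{\rm Coulomb}+\omega_L(s)\,{\bf e}(s)\cdot\hat{\bf L},
\end{equation}
where the unit vector ${\bf e}$ traces a loop. Take $u_n$ to be the states $|n_r,l,m\rangle$, transported by a closed path of rotations that takes the $z$ axis to ${\bf e}(s)$. Let $L_\perp=(L^2-L_z^2)^{1/2}>0$ on the chosen torus. Then Eq.~\ref{eq:hyp} holds with $\Lambda=\mathbb Z(0,0,1)$. The only off-diagonal harmonics change $m$ by $\pm1$, and they have modulus $\frac12|\dot{\bf e}|L_\perp$.

If $\omega_L$ never vanishes and the motion starts and stops smoothly, the nonresonant result applies. The revival at $T\sim1/\hbar$ is then rotated by the solid angle enclosed by ${\bf e}$, as predicted. Now let $\omega_L$ pass through zero, at a nonzero rate, at two instants $s_1$ and $s_2$. Here $\rho=0$, and Eq.~\ref{eq:rho0} gives Bessel amplitudes, like those of a linear Landau--Zener chain \cite{ps}. For irrational $\Xi_1/\Xi_2$,
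\begin{equation}
Z=J_0(\mu L_\perp z_1)\,J_0(\mu L_\perp z_2),\qquad
z_r=|\dot{\bf e}(s_r)|\sqrt{2\pi/|\dot\omega_L(s_r)|}.
\end{equation}
The mean amplitude of the revival thus vanishes at certain durations of order $\hbar^{-2}$.

For faster cycles, note that $V$ is linear in $\hat{\bf L}/\hbar$. Its propagator is therefore a rotation that does not depend on $\hbar$, and it can be computed for spin $\frac12$ \cite{majorana}. In that representation $\int_0^sV\,ds'=O(T^{-1/2})$ uniformly, by stationary phase. An integration by parts in the equation of motion shows that the off-diagonal element of the propagator is $O(T^{-1/2})$. Substituting this back shows that its modulus equals $|\int_0^1V_{+-}\,ds|+O(1/T)$. The rotation therefore tilts the $z$ axis by an angle $\beta$ with
\begin{equation}
|z_1-z_2|+o(1)\le\beta\sqrt T\le z_1+z_2+o(1).
\end{equation}

Take $z_1\ne z_2$ and $1\ll T\ll\hbar^{-2}$, so that $\beta\to0$ and $\hbar/\beta\to0$. After the rotation, $(\hat L_z-\hbar m)/\beta$ is distributed as $(\hat L_z\cos\beta-\hbar m+\hat L_x\sin\beta)/\beta$ is in the state $|l,m\rangle$. The moments of this variable converge to those of $L_\perp\cos\vartheta$, with $\vartheta$ uniform. That distribution has no atom at zero, so the probability of any bounded change in $m$ tends to zero. For every packet of fixed profile, then, $\langle\psi_B|\psi(T)\rangle\to0$: the packet has been tilted out of the levels from which it was built. This includes the ordinary revival time $T\sim1/\hbar$. Reversing the field while its axis turns thus raises the time needed for Berry's prediction to hold from $\hbar^{-1}$ to $\hbar^{-2}$.

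\end{document}
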